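\documentclass[a4paper,12pt,reqno]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\vp}{\varphi}

\title{\bf Rank-dependent policies and traveling waves in a mean-field game of knowledge diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
{\footnotesize
We give a short proof of the theorem of A.~Porretta and L.~Rossi on balanced growth paths in the Lucas--Moll model with diffusion. The proof covers the necessary conditions on the growth rate, the critical path and the supercritical paths, under the original hypotheses.

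We take as unknown the search effort of an agent as a function of the agent's rank in the population. The nonlocal equation for the distribution then becomes a classical KPP equation, and a single application of Schauder's theorem, with no truncation, produces the critical and the supercritical waves. The same argument gives waves for all the intermediate speeds.}
\end{abstract}

\tableofcontents

\section{Introduction}

A recurring idea in growth theory is that an economy grows because its members learn from each other. Lucas and Moll \cite{LM} turned this idea into a mean-field game. An agent with log-productivity $x$ spends a fraction $s\in[0,1]$ of the time searching, and produces at rate $(1-s)e^x$. The search leads, at rate $\alpha(s)$, to meetings with other agents, whose productivity is copied if it is higher. In the diffusive version of the model \cite{ABLLM}, $x$ is also subject to a Brownian noise. If $\rho$ is the discount rate, the value function $v$ and the probability density $f$ of the agents satisfy
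\begin{equation}\label{mfg}
\begin{cases}
\displaystyle -\partial_t v-\kappa^2\partial_{xx}v+\rho v=\max_{s\in[0,1]}\Big\{(1-s)e^x+\alpha(s)\int_x^{\infty}[v(t,y)-v(t,x)]f(t,y)\,dy\Big\},\\[3mm]
\displaystyle \partial_t f-\kappa^2\partial_{xx}f=f\int_{-\infty}^x\alpha(s^*)f\,dy-\alpha(s^*)f\int_x^{\infty}f\,dy,
\end{cases}
\end{equation}
where $\kappa>0$ and $s^*(t,x)$ is the maximizer in the first equation.

Steady growth at a rate $c$ is described by the \emph{balanced growth paths}
\begin{equation}\label{ansatz}
f=\vp(x-ct),\qquad v=e^{ct}\nu(x-ct),\qquad s^*=\sigma(x-ct).
\end{equation}
Such a path is called \emph{critical} if
\begin{equation}\label{crit}
c=2\kappa\sqrt{\int_\R\alpha(\sigma)\vp\,dx}\,.
\end{equation}
For $\kappa=0$, balanced growth paths were computed in \cite{LM} and studied rigorously in \cite{BLW1,BLW2}. For $\kappa>0$, the existence of a critical path was conjectured in \cite{ABLLM} and proved in two independent works. Papanicolaou, Ryzhik and Velcheva \cite{PRV} treated $\alpha(s)=\alpha_1\sqrt s$ with $\alpha_1$ and $\rho$ large. Porretta and Rossi \cite{PR} treated a general concave $\alpha$ with $\alpha(1)>\kappa^2$, and showed that:
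\begin{itemize}
\item every growth rate satisfies $2\kappa^2<c<\min\{\alpha(1)+\kappa^2,\rho\}$;
\item a critical path exists as soon as $\rho\ge2\kappa\sqrt{\alpha(1)}$;
\item every $c\ge 2\kappa\sqrt{\alpha(1)}$ allowed by the first item is a growth rate.
\end{itemize}
Our aim is to give a short and self-contained proof of these three statements.

\medskip

The main obstacle in \cite{PR} is the equation for the tail $w(x)=\int_x^\infty\vp$, namely
\begin{equation}\label{nonlocal}
\kappa^2w''+cw'+w\int_{-\infty}^x\alpha(\sigma)(-w')\,dy=0 .
\end{equation}
When $\sigma$ is frozen as a function of $x$, this equation is nonlocal, is not translation invariant and has no standard comparison principle. Porretta and Rossi classify all of its waves. They then solve two different truncated systems by fixed point arguments, one for the critical path and one for the faster paths, and remove the truncations. In \cite{PRV}, the system is solved on bounded intervals by a degree argument, again followed by a passage to the limit.

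We freeze the policy in another variable. The number $u=w(x)$ is the \emph{rank} of an agent, that is, the fraction of the population that is more productive. If $\sigma=p(w)$ for a given function $p$, then \eqref{nonlocal} reads
\[
\kappa^2w''+cw'+w\int_w^1\alpha(p(u))\,du=0 .
\]
This is a classical KPP equation, and \eqref{crit} is the formula for its minimal speed. Moreover, the nondecreasing functions $p:(0,1)\to[0,1]$ form a compact convex subset of $L^1(0,1)$.

The second ingredient is that degenerate policies need not be excluded by a priori estimates. If the population searches too little, the tail of $w$ is so heavy that the gain from searching is infinite, and the response to $p$ is to search all the time. If the population searches all the time, nothing is produced, and the response is never to search. The response map remains continuous through these cases, and neither of them can be a fixed point.

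Several ideas come from earlier work. The unknown $z=e^{-x}\nu'$, the traveling wave system \eqref{tw} and the use of Schauder's theorem on monotone policies are taken from \cite{PR}. Imitation rates that depend on the rank go back at least to Henkin and Polterovich \cite{HP}. Closest to our starting point, Berestycki, Novikov, Roquejoffre and Ryzhik \cite[\S2.1.5]{BNRR} observed that the prescribed strategy $p(u)=u$ leads to a local KPP equation. Here $p$ is instead the unknown of the equilibrium problem.

\medskip

Section~\ref{sec:results} contains the assumptions and the statements. Section~\ref{sec:kpp} deals with the KPP equation for a given policy, and Section~\ref{sec:mfg} with the coupled system. Besides elementary real analysis and ODE theory, we only use Schauder's theorem: a continuous map of a nonempty compact convex subset of a Banach space into itself has a fixed point.

\section{Assumptions and results}\label{sec:results}

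The hypotheses are those of \cite{PR}:
\begin{equation}\label{H1}
\begin{gathered}
\alpha\in C^0([0,1])\cap C^2((0,1])\ \text{ is increasing and strictly concave},\\
\alpha(0)=0,\qquad \alpha'(0^+)=+\infty,\qquad \alpha'(1)>0,
\end{gathered}
\end{equation}
and
\begin{equation}\label{H2}
\alpha(1)>\kappa^2,\qquad \rho>\kappa^2 .
\end{equation}
As in \cite[proof of Proposition~4.2]{PR}, strict concavity is understood as $\alpha''<0$; see Remark~\ref{rem}(a).

For $j\ge0$ we set
\[
H(j):=\max_{s\in[0,1]}\{1-s+\alpha(s)j\}
\]
and call $S(j)$ the unique maximizer. Thus $S(0)=0$, $S(j)=(\alpha')^{-1}(1/j)$ for $0<j\le1/\alpha'(1)$, and $S(j)=1$ for larger $j$. We also set $S(+\infty)=1$. Then $S$ is continuous and nondecreasing on $[0,+\infty]$, and locally Lipschitz on $(0,+\infty)$. The inequalities
\[
\alpha(S(j))(k-j)\le H(k)-H(j)\le\alpha(S(k))(k-j)
\]
show that $H$ is of class $C^1$, with $H'=\alpha\circ S$.

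\subsection{Balanced growth paths and their profiles}

We use the notion of solution of \cite[Definition~2.1]{PR}.

\begin{definition}\label{def}
A \emph{balanced growth path} (BGP) with growth rate $c>0$ is a classical solution of \eqref{mfg} of the form \eqref{ansatz}, where:
\begin{itemize}
\item $\vp\in C^2(\R)$ is a probability density, and $e^x\vp$, $e^x\int_x^\infty\vp$ belong to $L^1(\R)$;
\item $\nu\in C^2(\R)$ is nonnegative and increasing, and $e^{-x}\nu'$ is bounded;
\item $\sigma\in W^{1,\infty}_{loc}(\R)$.
\end{itemize}
\end{definition}

Replacing $(c,\rho,\alpha,\nu)$ with $(c/\kappa^2,\rho/\kappa^2,\alpha/\kappa^2,\kappa^2\nu)$ reduces the problem, together with condition \eqref{crit}, to the case $\kappa=1$. \emph{From now on $\kappa=1$, except in the statement of Theorem~\ref{main}.}

Given profiles $\vp,\nu,\sigma$ as in the definition, put
\begin{equation}\label{wr}
w(x):=\int_x^\infty\vp\,dy,\qquad r(x):=\int_{-\infty}^x\alpha(\sigma)(-w')\,dy,\qquad z:=e^{-x}\nu',
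\end{equation}
and
\begin{equation}\label{J}
J(x):=e^{-x}\int_x^\infty e^yz(y)w(y)\,dy .
\end{equation}
By Tonelli's theorem, $\int_x^\infty[\nu(y)-\nu(x)]\vp(y)\,dy=\int_x^\infty\nu'w\,dy=e^xJ(x)$. Moreover, $(rw)'=\alpha(\sigma)\vp w-r\vp$. Therefore \eqref{ansatz} solves \eqref{mfg} if and only if
\begin{gather}
(\rho-c)\nu+c\nu'-\nu''=e^xH(J),\qquad \sigma=S(J),\label{HJ}\\
(w''+cw'+rw)'=0.\label{FP}
\end{gather}
Integrating \eqref{FP} and differentiating the first equation of \eqref{HJ} leads to the system
\begin{equation}\label{tw}
\begin{cases}
w''+cw'+rw=0,\\
-z''+(c-2)z'+\big(\rho-1+\alpha(\sigma)w\big)z=1-\sigma,\\
\sigma=S(J),
\end{cases}
\end{equation}
with $r$ and $J$ given by \eqref{wr} and \eqref{J}. We call \emph{traveling wave} with speed $c$ a solution $(w,z,\sigma)$ of \eqref{tw} such that $w,z\in C^2(\R)$ and
\[
w'<0,\quad w(-\infty)=1,\quad w(+\infty)=0,\quad e^xw,\ e^xw'\in L^1(\R),\quad z>0,\quad z,z'\in L^\infty(\R).
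\]
In agreement with \eqref{crit}, the wave is \emph{critical} if $c=2\sqrt{r(+\infty)}$.

\subsection{Statement of the results}

The following is \cite[Theorem~2.2]{PR}.

\begin{theorem}[Porretta--Rossi]\label{main}
Assume \eqref{H1} and, in $(ii)$ and $(iii)$, also \eqref{H2}.
\begin{itemize}
\item[$(i)$] The growth rate of any BGP satisfies $2\kappa^2<c<\alpha(1)+\kappa^2$ and $c<\rho$. In particular, no BGP exists unless \eqref{H2} holds.
\item[$(ii)$] If $\rho\ge2\kappa\sqrt{\alpha(1)}$, there is a BGP which satisfies \eqref{crit} and whose growth rate lies in $\big(2\kappa^2,2\kappa\sqrt{\alpha(1)}\big)$.
\item[$(iii)$] Every $c\in\big[2\kappa\sqrt{\alpha(1)},\alpha(1)+\kappa^2\big)$ with $c<\rho$ is the growth rate of BGPs which do not satisfy \eqref{crit}.
\end{itemize}
\end{theorem}

The existence statements will follow from a slightly stronger result.

\begin{theorem}\label{waves}
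Assume \eqref{H1} and \eqref{H2}. There is $c^*\in\big(2,2\sqrt{\alpha(1)}\big)$ such that \eqref{tw} has a critical traveling wave with speed $c^*$, and a noncritical traveling wave with speed $c$ for every $c\in(c^*,\alpha(1)+1)$.
\end{theorem}

\begin{remark}\label{rem}
We add some comments on these statements.
\begin{itemize}
\item[(a)] The inequality $\alpha''<0$ is only used to show that $\sigma$ is locally Lipschitz. If $\alpha'$ is merely decreasing, the proofs are unchanged and give a continuous $\sigma$. The inequality is forced by Definition~\ref{def}: a BGP has $J(-\infty)=+\infty$ and $J'\le-J$, so $\sigma=S(J)$ is not locally Lipschitz if $\alpha''$ vanishes somewhere.

\item[(b)] If $(\vp,\nu,\sigma)$ defines a BGP, so does $(\vp(\cdot-a),e^a\nu(\cdot-a),\sigma(\cdot-a))$. Hence each path belongs to a one-parameter family, in which $w$ takes any prescribed value in $(0,1)$ at any prescribed point.

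\item[(c)] Theorem~\ref{waves} gives noncritical waves with speed less than $2\sqrt{\alpha(1)}$, as conjectured in \cite[Remark~1(c)]{PR}. It also leaves no gap between the critical speed $c^*$ and the supercritical range, a point raised in \cite[\S1.1]{BNRR}. We do not claim that $c^*$ is the only critical speed, or that it is the smallest speed.

\item[(d)] The classification of the solutions of \eqref{nonlocal} for a given $\sigma(x)$ \cite[Theorems~2.3 and~2.4]{PR} has an interest of its own. It is neither used nor reproved here.
\end{itemize}
\end{remark}

\section{The KPP equation with a rank-dependent policy}\label{sec:kpp}

We consider the set of policies
\[
X:=\{p:(0,1)\to[0,1]\ \text{ nondecreasing}\}\subset L^1(0,1),
\]
where functions that agree almost everywhere are identified. This set is convex, and it is compact by Helly's selection theorem. We write $0$ and $1$ for the two extreme constant policies. For $p\in X$, let
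\[
R_p(u):=\int_u^1\alpha(p(\xi))\,d\xi,\qquad \I(p):=R_p(0).
\]
The function $R_p$ is Lipschitz and nonincreasing on $[0,1]$, and it depends continuously on $p$ in the uniform norm. If $p\neq0$, then $R_p>0$ on $[0,1)$. If $p\ne1$, then $\I(p)<\alpha(1)$.

\subsection{Construction of the front}

The next lemma is essentially the classical result of \cite{KPP}. We include a proof because our nonlinearity is only Lipschitz.

\begin{lemma}\label{front}
Let $p\in X\setminus\{0\}$ and $c\ge2\sqrt{\I(p)}$. There is exactly one $w\in C^2(\R)$ such that $w(0)=1/2$ and
\begin{equation}\label{kpp}
w''+cw'+wR_p(w)=0,\qquad 0\le w\le1,\qquad 0\le-w'\le\frac c2\,w .
\end{equation}
It satisfies $w'<0$, $w(-\infty)=1$ and $w(+\infty)=0$. It depends continuously on $(p,c)$, locally uniformly in $x$.
\end{lemma}

We call $w$ the \emph{front} associated with $(p,c)$.

\begin{proof}
\emph{Limits.} Suppose that \eqref{kpp} holds on a half-line. Then $w'$ and $w''$ are bounded and $w$ is monotone. Hence, at the infinite end, $w$ has a limit $\ell$ and $w'\to0$. The bounded function $w'+cw$ has a derivative tending to $-\ell R_p(\ell)$, which must therefore vanish. Thus $\ell\in\{0,1\}$.

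\smallskip
\emph{Existence.} For $\theta\in(1/2,1)$, solve the equation with $w(0)=\theta$, $w'(0)=0$, on the maximal interval $[0,b)$ where $0<w<1$. The function $q:=-w'/w$ satisfies $q(0)=0$ and $q'=q^2-cq+R_p(w)$. Since $0\le R_p\le c^2/4$, we have
\[
-cq\le q'\le(q-c/2)^2,
\]
so that $0\le q\le c/2$. It follows that $\theta e^{-cx/2}\le w\le\theta$, whence $b=+\infty$ and, by the first step, $w(+\infty)=0$. Let $w(x_\theta)=1/2$. Since the constant $1$ is a solution, continuous dependence on the initial data gives $x_\theta\to+\infty$ as $\theta\to1$. The translates $w(\cdot+x_\theta)$ are bounded in $C^2$. By Ascoli's theorem, they converge along a sequence to a solution of \eqref{kpp} on $\R$ with $w(0)=1/2$.

Any such solution has the stated limits, by the first step. If $w'(x_0)=0$, then $w''(x_0)=0$ because $w'\le0$. Thus $w(x_0)$ is an equilibrium and $w$ is constant, which is impossible. Hence $w'<0$.

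\smallskip
\emph{Uniqueness.} For two solutions $w_1,w_2$, the functions $P_i:=-w_i'\circ w_i^{-1}$ are positive on $(0,1)$ and satisfy $P_i'=c-uR_p(u)/P_i$ and $P_i(1^-)=0$. Therefore
\[
(P_1-P_2)'=\frac{uR_p(u)}{P_1P_2}\,(P_1-P_2).
\]
So $(P_1-P_2)^2$ is nondecreasing and tends to $0$ at $u=1$. This gives $P_1=P_2$, and then $w_1=w_2$ because $w_1(0)=w_2(0)$.

\smallskip
\emph{Continuity.} If $(p_n,c_n)\to(p,c)$, the fronts $w_n$ are bounded in $C^2$. Every limit of a subsequence satisfies \eqref{kpp} and equals $1/2$ at the origin, so it coincides with $w$.
\end{proof}

\subsection{Decay of the front}

All the information we need at infinity comes from one identity. If $w''+cw'+rw=0$ and $\mu\in\R$, then
\begin{equation}\label{Phi}
\Phi_\mu:=e^{\mu x}\big(w'+(c-\mu)w\big)\qquad\text{satisfies}\qquad \Phi_\mu'=\big(\mu(c-\mu)-r\big)e^{\mu x}w .
\end{equation}

\begin{lemma}\label{moment}
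Let $r$ be bounded, continuous and nondecreasing. Let $w\ge0$ solve $w''+cw'+rw=0$ in $\R$, with $w(-\infty)=1$ and $w(+\infty)=0$. If $e^xw$ and $e^xw'$ belong to $L^1(\R)$, then
\[
2<c<1+r(+\infty).
\]
\end{lemma}

\begin{proof}
Both $\Phi_1$ and $\Phi_1'=(c-1-r)e^xw$ are integrable, so $\Phi_1(\pm\infty)=0$. Since $r$ is nondecreasing, $\Phi_1'$ can only change sign from positive to negative. Hence $\Phi_1\ge0$. Moreover $\Phi_1\not\equiv0$, because no solution of $w'=(1-c)w$ has the prescribed limits. Thus $\Phi_1'<0$ somewhere, which gives $c-1<r(+\infty)$. Finally, $\Phi_1=(e^xw)'+(c-2)e^xw$, so that
\[
0<\int_\R\Phi_1\,dx=(c-2)\int_\R e^xw\,dx. \qedhere
\]
\end{proof}

For fronts, the converse holds in a locally uniform way.

\begin{lemma}\label{decay}
Let $w_n$ and $w$ be the fronts associated with $(p_n,c_n)$ and $(p,c)$, where $(p_n,c_n)\to(p,c)$ and $2<c<1+\I(p)$. There are $\mu>1$ and $C>0$ such that $w_n(x)\le Ce^{-\mu x}$ for all $x\in\R$ and all large $n$. In particular, $e^xw$ and $e^xw'$ belong to $L^1(\R)$.
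\end{lemma}

\begin{proof}
Choose $\mu\in(1,c/2)$ so close to $1$ that $\mu(c-\mu)<\I(p)$, and then $a$ so large that $\mu(c-\mu)<R_p(w(a))$. For large $n$ and all $x\ge a$,
\[
\mu(c_n-\mu)<R_{p_n}(w_n(a))\le R_{p_n}(w_n(x)).
\]
By \eqref{Phi}, the function $\Phi_\mu$ built on $w_n$ decreases on $[a,+\infty)$. Using the inequalities in \eqref{kpp}, we get
\[
\Big(\frac{c_n}2-\mu\Big)e^{\mu x}w_n(x)\le\Phi_\mu(x)\le\Phi_\mu(a)\le c_ne^{\mu a}\qquad\text{for }x\ge a.
\]
For $x\le a$ it is enough to use $w_n\le1$. The last statement follows by taking a constant sequence and recalling that $|w'|\le cw/2$.
\end{proof}

\section{Traveling waves for the coupled system}\label{sec:mfg}

\subsection{Necessary conditions}

\begin{proposition}\label{necessary}
Under \eqref{H1}, every BGP satisfies $2<c<\alpha(1)+1$ and $c<\rho$.
\end{proposition}

\begin{proof}
By \eqref{FP}, $w''+cw'+rw$ is a constant, equal to the limit of $(w'+cw)'$ at $+\infty$. This constant is $0$, because $w'+cw$ is integrable on $(0,+\infty)$. Lemma~\ref{moment} then gives $2<c<1+r(+\infty)\le1+\alpha(1)$.

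Suppose that $c\ge\rho$. Since $\nu\ge0$ and $H(j)\ge\max\{1,\alpha(1)j\}$, equation \eqref{HJ} yields
\[
(c\nu-\nu')'\ge\max\Big\{e^x,\ \alpha(1)\int_x^\infty\nu'w\,dy\Big\}.
\]
The first bound shows that $\nu$ is constant on no interval. As $w(-\infty)=1$, the second bound then exceeds a positive constant near $-\infty$. Hence $c\nu-\nu'\to-\infty$ as $x\to-\infty$. This is impossible, since $\nu\ge0$ and $\nu'=O(e^x)$.
\end{proof}

\subsection{The response to a policy}

In the rest of the paper we assume \eqref{H1} and \eqref{H2}. We first solve the linear equation for $z$. Set $m:=\rho-1+\alpha(1)$ and
\[
G_c(x):=\frac1{2\omega}\exp\Big(\frac{c-2}2\,x-\omega|x|\Big),\qquad \omega:=\sqrt{\frac{(c-2)^2}4+m}\,.
\]
This is the Green function of $z\mapsto-z''+(c-2)z'+mz$, and $\int_\R G_c=1/m$. We write the second equation of \eqref{tw} in the integral form
\begin{equation}\label{green}
z=G_c*\big[1-\sigma+\big(\alpha(1)-\alpha(\sigma)w\big)z\big].
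\end{equation}

\begin{lemma}\label{linear}
Let $w$ be the front associated with $(p,c)$, and let $\sigma:=p\circ w$. Equation \eqref{green} has a unique bounded solution $z$, and $0\le z\le1/(\rho-1)$. Moreover:
\begin{itemize}
\item[$(i)$] if $p=1$, then $z\equiv0$; otherwise $\inf_{[x,+\infty)}z>0$ for every $x$;
\item[$(ii)$] for every $x$, the value $z(x)$ depends continuously on $(p,c)$;
\item[$(iii)$] if $\sigma$ is continuous, then $z$ is a $C^2$ solution of the second equation of \eqref{tw}, and $z'$ is bounded.
\end{itemize}
\end{lemma}

\begin{proof}
We have $0\le\alpha(1)-\alpha(\sigma)w\le\alpha(1)$. Hence the right-hand side of \eqref{green} is a contraction in the supremum norm, with ratio $\alpha(1)/m<1$, and it preserves the bounds $0\le z\le1/(\rho-1)$. Its iterates starting from $0$ converge to the unique solution, uniformly in $x$, $p$ and $c$.

$(i)$ If $p=1$, then $0$ is the solution. Otherwise $1-\sigma$ is nonnegative, nondecreasing and not identically zero. Thus $G_c*(1-\sigma)$ is positive and nondecreasing, and it is a lower bound for $z$.

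$(ii)$ Let $(p_n,c_n)\to(p,c)$. If $u_n\to u$ and $p$ is continuous at $u$, then $p_n(u_n)\to p(u)$. Indeed, for small $\varepsilon$ and large $n$, the value $p_n(u_n)$ lies between the averages of $p_n$ over $(u-2\varepsilon,u-\varepsilon)$ and over $(u+\varepsilon,u+2\varepsilon)$. It follows that $p_n\circ w_n\to p\circ w$ outside a countable set. Also, $G_{c_n}\to G_c$ in $L^1(\R)$. By induction and dominated convergence, each iterate converges pointwise as $n\to\infty$. The same is then true of their uniform limit.

$(iii)$ The function $z$ is continuous, being the convolution of an integrable function with a bounded one. So the bracket in \eqref{green} is bounded and continuous, and it suffices to differentiate \eqref{green}, noting that $G_c'\in L^1(\R)$.
\end{proof}

We now fix a parameter $\gamma\in[2,\alpha(1)+1)$ and assign to each policy the speed
\[
c(p):=\max\big\{\gamma,\,2\sqrt{\I(p)}\big\}.
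\]
This choice has the property that
\begin{equation}\label{dich}
2<c(p)<1+\I(p)\quad\Longleftrightarrow\quad \I(p)>\gamma-1 .
\end{equation}
The direct implication holds because $\gamma\le c(p)$. Conversely, $\I(p)>\gamma-1$ implies $\I(p)>1$, and hence $2<2\sqrt{\I(p)}<1+\I(p)$.

For $p\neq0$, let $w$ be the front associated with $(p,c(p))$. Let $z$ be given by Lemma~\ref{linear} and $J$ by \eqref{J}, \emph{the value $+\infty$ being allowed}. We define the response to $p$ by
\[
T_\gamma(p):=S\circ J\circ w^{-1},
\]
and we set $T_\gamma(0):=1$. Since $J$ and $w^{-1}$ are nonincreasing, $T_\gamma$ maps $X$ into $X$.

\begin{lemma}\label{response}
The map $T_\gamma:X\to X$ is continuous. Moreover, $T_\gamma(1)=0$, and $T_\gamma(p)=1$ whenever $\I(p)\le\gamma-1$.
\end{lemma}

\begin{proof}
\emph{Degenerate policies.} If $p=1$, then $z\equiv0$, so $J\equiv0$ and $T_\gamma(p)=0$.

Let $p\ne0$ and $\I(p)\le\gamma-1$. If $e^xw$ were integrable, so would be $e^xw'$, and Lemma~\ref{moment} with $r=R_p(w)$ would contradict \eqref{dich}. Thus $e^xw$ is not integrable at $+\infty$. In addition $p\neq1$, because $\gamma-1<\alpha(1)$. By Lemma~\ref{linear}$(i)$ we get $J\equiv+\infty$, so $T_\gamma(p)=1$.

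\smallskip
\emph{Continuity.} Since $\gamma-1\ge1$, the map $T_\gamma$ is constant near the policy $0$. Let then $p_n\to p\ne0$, and fix $u\in(0,1)$. We have $c(p_n)\to c(p)$. By Lemmas~\ref{front} and~\ref{linear}, $z_nw_n\to zw$ pointwise and $x_n:=w_n^{-1}(u)\to x:=w^{-1}(u)$. We claim that
\[
J_n(x_n)=e^{-x_n}\int_{x_n}^\infty e^yz_nw_n\,dy\ \longrightarrow\ J(x)\qquad\text{in }[0,+\infty].
\]
If $\I(p)>\gamma-1$, this follows by dominated convergence from \eqref{dich}, Lemma~\ref{decay} and the bound on $z_n$. If $\I(p)\le\gamma-1$, it follows from Fatou's lemma, because $J(x)=+\infty$. As $S$ is continuous on $[0,+\infty]$, we conclude that $T_\gamma(p_n)\to T_\gamma(p)$ pointwise, and therefore in $L^1(0,1)$.
\end{proof}

\subsection{Critical and supercritical waves}

\begin{proposition}\label{fixed}
For every $\gamma\in[2,\alpha(1)+1)$, the map $T_\gamma$ has a fixed point. Every fixed point $p$ satisfies $\gamma-1<\I(p)<\alpha(1)$ and yields a traveling wave with speed $c(p)$ and $r(+\infty)=\I(p)$.
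\end{proposition}

\begin{proof}
A fixed point $p$ exists by Lemma~\ref{response} and Schauder's theorem. Since $T_\gamma(1)=0$, we have $p\ne1$, so that $\I(p)<\alpha(1)$ and $z>0$. Since $T_\gamma(p)=p\neq1$, we also have $\I(p)>\gamma-1$.

By \eqref{dich} and Lemma~\ref{decay}, $e^xw$ and $e^xw'$ are integrable, so $J$ is finite and continuous. Hence $\sigma=p\circ w=S(J)$ is continuous and Lemma~\ref{linear}$(iii)$ applies. Finally, the change of variable $u=w(y)$ gives
\[
r(x)=\int_{-\infty}^x\alpha\big(p(w(y))\big)(-w'(y))\,dy=R_p(w(x)).
\]
Thus the equation in \eqref{kpp} is the first equation of \eqref{tw}, and $r(+\infty)=\I(p)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{waves}]
Take first $\gamma=2$. A fixed point $p$ of $T_2$ satisfies $1<\I(p)<\alpha(1)$. Hence $c(p)=2\sqrt{\I(p)}\in\big(2,2\sqrt{\alpha(1)}\big)$, and the wave is critical. The fixed points of $T_2$ form a compact set. Let $c^*$ be the maximum of $2\sqrt{\I}$ on this set.

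Take now $\gamma\in(c^*,\alpha(1)+1)$ and a fixed point $p$ of $T_\gamma$. If $2\sqrt{\I(p)}\ge\gamma$, the parameters $\gamma$ and $2$ assign the same speed to $p$. Then $T_2(p)=T_\gamma(p)=p$, which contradicts the definition of $c^*$. Therefore $2\sqrt{\I(p)}<\gamma$, so the wave has speed $\gamma$ and is not critical.
\end{proof}

\begin{remark}
The decay rate of the critical wave, stated in \cite[Remark~1(d)]{PR}, is also recovered. For this wave, $q=-w'/w$ takes values in $[0,c/2]$ and satisfies $q'=(q-c/2)^2+o(1)$ as $x\to+\infty$. Hence $q(+\infty)=c/2$.
\end{remark}

\subsection{Back to balanced growth paths}

It remains to recover the value function. This step corresponds to \cite[Proposition~4.8]{PR}.

\begin{proposition}\label{back}
A traveling wave $(w,z,\sigma)$ with speed $c\in(0,\rho)$ yields a BGP with growth rate $c$, density $\vp=-w'$ and policy $\sigma$. This BGP satisfies \eqref{crit} if and only if the wave is critical.
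\end{proposition}

\begin{proof}
The function $J$ is positive and of class $C^1$, so $\sigma=S(J)$ is locally Lipschitz. Since $r\in C^1(\R)$, we have $w\in C^3(\R)$ and \eqref{FP} holds. Thus $\vp$ and $\sigma$ meet the requirements of Definition~\ref{def}.

Set $g:=e^xz$ and define $\nu$ by
\begin{equation}\label{nu}
(\rho-c)\nu:=e^xH(J)-cg+g'.
\end{equation}
We have $H(J)=1-\sigma+\alpha(\sigma)J$, $H'(J)=\alpha(\sigma)$ and $J'=-J-zw$. Together with the equation for $z$, these identities give
\begin{align*}
\big(e^xH(J)\big)'&=e^x\big(1-\sigma-\alpha(\sigma)wz\big)\\
&=e^x\big(-z''+(c-2)z'+(\rho-1)z\big)=(\rho-c)g+cg'-g''.
\end{align*}
Differentiating \eqref{nu}, we find $\nu'=g$. Hence $\nu$ is of class $C^2$ and increasing, $e^{-x}\nu'=z$ is bounded, and \eqref{nu} is the first equation of \eqref{HJ}. Finally, $g$ and $g'$ tend to $0$ at $-\infty$, while $H>0$ and $\rho>c$. So \eqref{nu} gives $\nu(-\infty)\ge0$, and $\nu$ is nonnegative.

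The last statement holds because $r(+\infty)=\int_\R\alpha(\sigma)\vp\,dx$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By scaling, we may take $\kappa=1$.

$(i)$ This is Proposition~\ref{necessary}.

$(ii)$ The critical wave of Theorem~\ref{waves} has speed $c^*$ with $2<c^*<2\sqrt{\alpha(1)}\le\rho$, so Proposition~\ref{back} applies to it.

$(iii)$ Such a $c$ belongs to $(c^*,\alpha(1)+1)$. Theorem~\ref{waves} provides a noncritical wave with speed $c$. Since $c<\rho$, Proposition~\ref{back} turns it into a BGP, and Remark~\ref{rem}(b) into a family of them.
\end{proof}

\end{document}
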